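\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill\rule{2mm}{2mm}\medskip}

\newcommand{\vc}{\textsc{VC}\xspace}
\newcommand{\mvc}{\textsc{VC($w$)}\xspace}
\newcommand{\bvc}{\textsc{VC($b$)}\xspace}
\newcommand{\bmvc}{\textsc{VC($w,b$)}\xspace}
\newcommand{\algo}[1]{Algorithm \textsc{#1}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\eps}{\epsilon}
\newcommand{\head}[1]{\medskip\noindent\textit{#1}}

\title{The Approximation Thresholds of Max-Coloring and\\ Bounded Max-Coloring on Perfect Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A max-coloring of a vertex weighted graph pays, for each color, the largest weight of a vertex that receives it. A bounded max-coloring must also use each color at most $b$ times. Perfect graphs can be colored optimally in polynomial time, but the weights and the bound each make the problem NP-hard.

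In this paper we determine the exact price of each requirement, and of the two together. Unless P=NP, the best approximation ratio achievable in polynomial time on perfect graphs is $e$ for max-coloring, $2$ for bounded coloring, and $e+1$ for bounded max-coloring. In particular, the $e$-approximation algorithm of Epstein and Levin is optimal, already on weakly chordal graphs of bounded clique number. To our knowledge, the previous lower bounds for the three problems were $7/6$, $4/3$ and $4/3$. It also follows that bin packing with perfect conflict graphs has no asymptotic ratio below $2$, even for identical items.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a graph with positive integer vertex weights $w$. In a proper coloring $\mathcal{C}=\{C_1,\dots,C_k\}$ of $G$, the weight of a color is $w(C_i)=\max\{w(v): v\in C_i\}$, and the weight of the coloring is $\sum_i w(C_i)$. Given also an integer $b$, the {\em bounded max-vertex-coloring} problem asks for a lightest coloring in which no color has more than $b$ vertices.

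We follow the notation of Bampis, Kononov, Lucarelli and Milis \cite{BKLM} and call this problem \bmvc. Dropping the bound gives {\em max-coloring}, \mvc. Dropping the weights gives {\em bounded coloring}, \bvc, also called mutual exclusion scheduling \cite{BC}. Dropping both gives ordinary coloring, \vc.

\medskip\noindent\textbf{Motivation.}
These problems describe a batch machine that processes conflicting jobs. A batch lasts as long as its longest job, and it holds at most $b$ jobs. They also describe the allocation of memory buffers \cite{BKLM,PRV}. On general graphs the hardness of \vc hides the effect of the weights and of the bound. On perfect graphs \vc is polynomial, so any loss is due to these two requirements alone. The class also contains most of the graphs on which the problems have been studied: trees, bipartite graphs and their line graphs, interval graphs, split graphs and cographs.

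The general algorithms are simple. To handle weights, one groups the vertices by weight and colors each group separately. To handle the bound, one cuts each color into pieces. We ask whether anything better is possible.

\medskip\noindent\textbf{Related Work.}
For \mvc on perfect graphs, Pemmaraju and Raman \cite{PR} obtained a ratio of $4$, and Epstein and Levin \cite{EL} improved it to $e$. The known lower bounds come from subclasses. They are $8/7$ for bipartite graphs \cite{DWMP,PR}, where this value is tight \cite{WDEMP,PR}, and $7/6$ for line graphs of bipartite graphs \cite{WDEMP}. The problem is polynomial on cographs \cite{DWMP} and has a PTAS on interval graphs \cite{Nonner}. On trees it has a PTAS \cite{PR}, but no polynomial exact algorithm under the Exponential Time Hypothesis \cite{ANP}.

The \bvc problem cannot be approximated below $4/3$ on bipartite graphs \cite{BJ}, and it is NP-hard on permutation graphs for each fixed $b\ge6$ \cite{Jansen}. On perfect graphs, cutting the colors of an optimal coloring gives a ratio of $2$. This is the approach of Jansen and \"Ohring \cite{JO} to the more general {\em bin packing with conflicts}. For that problem on perfect graphs, Doron-Arad and Shachnai \cite{DS} give a ratio of $2.445$ and an asymptotic lower bound of $3/2$.

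For \bmvc, Bampis et al.\ \cite{BKLM} give a ratio of $17/11$ on bipartite graphs and a PTAS on trees. They also observe that the factor $e$ conversion of \cite{EL} carries over to the bounded problems. Table \ref{table} compares the bounds for perfect graphs with ours.

\begin{table}[htb]
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
Problem & Previous lower bound & New lower bound & Upper bound\\
\hline\hline
\vc & -- & -- & optimal \cite{GLS}\\ \hline
\bvc & $4/3$ \cite{BJ} & $\mathbf{2}$ & $2$ (folklore)\\ \hline
\mvc & $7/6$ \cite{WDEMP} & $\mathbf{e}$ & $e$ \cite{EL}\\ \hline
\bmvc & $4/3$ \cite{BJ} & $\mathbf{e+1}$ & $e+1$ (easy from \cite{EL})\\ \hline
\end{tabular}
\end{center}
\caption{Approximability on perfect graphs. A lower bound $\rho$ means that every constant ratio below $\rho$ is NP-hard to achieve.}
\label{table}
\end{table}

\noindent\textbf{Our results and organization of the paper.}
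We prove the three lower bounds of Table \ref{table}. Each matches the upper bound and assumes only P$\ne$NP. Section 2 collects the known results that we use. In Section 3 we show that the threshold of \mvc is $e$ (Theorem \ref{th:e}). In fact, grouping by weight is optimal for every fixed number of distinct weights. In Section 4 we give a general reduction that turns a gap $\rho$ for \mvc into a gap $\rho+1$ for \bmvc. It yields the thresholds $2$ and $e+1$ (Theorem \ref{th:bounded}). The results concern the class of perfect graphs, and do not improve the bounds for bipartite graphs, trees or edge colorings.

Several ingredients are borrowed. The starting problem is a variant of Feige's multi-prover system \cite{Feige}. Labels are encoded by long codes \cite{BGS} and decoded by an orthogonality argument, as in \cite{Hastad}. The recurrence of Section 3 is that of online bidding, whose randomized ratio is $e$ \cite{CKNY}. Perfect graphs with clique separators were used for a different hardness result in \cite{AKKLR}. What is new is the two constructions, which force the losses of the simple algorithms while keeping the graph perfect.

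\section{Preliminaries and Notation}

Two vertex sets are {\em complete} to each other if all edges between them are present. The {\em join} of disjoint graphs makes them pairwise complete. A graph is obtained by {\em gluing along a clique} if it is the union of two induced subgraphs whose intersection is a clique. To {\em substitute} a graph for a vertex $v$ is to replace $v$ by that graph, complete to the neighbors of $v$. A graph is {\em weakly chordal} if neither it nor its complement has an induced cycle of length at least five. We use the following known results.

\begin{theorem}\label{th:known}
\begin{itemize}
\item[]
\item[(i)] A minimum coloring of a perfect graph can be found in polynomial time \emph{\cite{GLS}}.
\item[(ii)] Bipartite graphs and weakly chordal graphs \emph{\cite{Hayward}} are perfect. Perfect graphs are closed under complementation and substitution \emph{\cite{Lovasz}}, and under gluing along cliques.
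\item[(iii)] For every $\gamma>0$ there are finite sets $\Sigma_Y,\Sigma_Z$ of size at least two, positive integers $d_Y,d_Z$, and a polynomial algorithm with the following property \emph{\cite{ALMSS,AS,Raz,Feige}}. It maps a 3-CNF formula $\varphi$ to a bipartite graph $(Y\cup Z,E)$, with all degrees $d_Y$ in $Y$ and $d_Z$ in $Z$, and to maps $p_f:\Sigma_Y\to\Sigma_Z$, $f\in E$. Say that a labeling $\lambda$ satisfies $f=(y,z)$ if $p_f(\lambda(y))=\lambda(z)$. If $\varphi$ is satisfiable, some labeling satisfies all edges. Otherwise, every labeling satisfies at most $\gamma|E|$ edges.
\end{itemize}
\end{theorem}

A cycle of length at least five and its complement are both connected, and neither has a separating clique. Hence weakly chordal graphs are closed under disjoint union, join and gluing along cliques.

Both of our reductions start from the following version of (iii) with many layers. We write $[k]=\{1,\dots,k\}$.

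\begin{proposition}\label{prop:system}
For all integers $m\ge2$, $t\ge1$ and every $\delta>0$, there are finite sets $\Sigma,\Lambda$ of size at least two, positive integers $D_1,\dots,D_m$, and a polynomial algorithm that maps a 3-CNF formula $\varphi$ to a system of the following kind. It has disjoint {\em layers} $U_1,\dots,U_m$ of {\em variables} and a nonempty set $X$ of {\em constraints}. For each $h\in[m]$, a constraint $x$ has a variable $x_h\in U_h$ and a map $\pi_{x,h}:\Sigma\to\Lambda$. For each $u\in U_h$, the set $X_u=\{x:x_h=u\}$ has size $D_h$. Moreover:
\begin{itemize}
\item[(a)] If $\varphi$ is satisfiable, there are labels $\sigma(x)\in\Sigma$ and $\sigma(u)\in\Lambda$ with $\pi_{x,h}(\sigma(x))=\sigma(x_h)$ for all $x$ and $h$.
\item[(b)] Otherwise, for any lists $L(u)\subseteq\Lambda$ of size at most $t$, all but at most $\delta|X|$ constraints are {\em scattered}. Here $x$ is scattered if, for every $\alpha\in\Sigma$, at most one $h$ satisfies $\pi_{x,h}(\alpha)\in L(x_h)$.
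\end{itemize}
\end{proposition}
\begin{proof}
Apply Theorem \ref{th:known}(iii) with $\gamma=\delta/(mt)^2$. A constraint is a tuple $x=(f_{gh})_{1\le g<h\le m}$ of edges, and $\Sigma$ consists of the tuples $\alpha=(\alpha_{gh})_{g<h}$ over $\Sigma_Y$. The variable $x_h$ of layer $h$ is obtained from $x$ by replacing each $f_{hg}$, $g>h$, by its end in $Y$, and each $f_{gh}$, $g<h$, by its end in $Z$. The other edges are kept. Thus $D_h=d_Y^{m-h}d_Z^{h-1}$.

The label $\pi_{x,h}(\alpha)$ has one entry for each $g\ne h$, namely $\alpha_{hg}$ if $g>h$ and $p_{f_{gh}}(\alpha_{gh})$ if $g<h$. So we can take $\Lambda=(\Sigma_Y\cup\Sigma_Z)^{m-1}$. For (a), label each constraint by the labels of the $Y$-ends of its edges, and each variable by the labels of the ends that replaced edges in it.

For (b), discard from the lists all labels having an entry in the wrong alphabet, and pad each list to $t$ entries, allowing repetitions. Fix $g<h$, positions $i,j\in[t]$, and all edges of $x$ except $f_{gh}=(y,z)$. Then $x_g$ depends only on $y$, and $x_h$ only on $z$. Let $\lambda(y)$ be the $h$-entry of the $i$-th label of $L(x_g)$, and let $\lambda(z)$ be the $g$-entry of the $j$-th label of $L(x_h)$. If some $\alpha$ is mapped to these two labels by $\pi_{x,g}$ and $\pi_{x,h}$, then $\lambda$ satisfies $f_{gh}$. This happens for at most a $\gamma$ fraction of the choices of $f_{gh}$. A union bound over $g,h,i,j$ completes the proof.
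\end{proof}

\noindent\textbf{Our notation.}
We write $\OPT(G)$ and $\OPT_b(G)$ for the optima of \mvc and \bmvc, and $G^{(r)}$ for the join of $r$ copies of $G$. The graph $G^{(0)}$ has no vertices. Two facts are used throughout. First, both optima are additive under joins. Second, in any coloring of $G$, the colors that meet an induced subgraph $H$ have total weight at least $\OPT(H)$.

\section{Max-Vertex-Coloring}

In this section we first restate the algorithm of Epstein and Levin, with its guarantee expressed by a recurrence. We then construct instances on which it is NP-hard to beat the same recurrence.

\subsection{A block algorithm}

For a sequence $w_1\ge\dots\ge w_l>0$ define
\begin{equation}\label{eq:B}
B_0=0,\qquad B_j=\min_{1\le i\le j}\,(B_{i-1}+j\,w_i)\quad(1\le j\le l).
\end{equation}
Equivalently, $B_l$ is the least cost of a partition of $[l]$ into intervals, where the interval $[i,j]$ costs $j w_i$. Note that $B_j\le jw_1$.

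\medskip\noindent\algo{Blocks}\texttt{
\\1. Sort the vertices so that $w(v_1)\ge\dots\ge w(v_n)$;
\\2. For all $i\le j$, find a minimum coloring of $G[v_i,\dots,v_j]$,
\\$~~~$ and charge this block $w(v_i)$ for each color used;
\\3. By dynamic programming, cut $v_1,\dots,v_n$ into blocks
\\$~~~$ of minimum total charge;
\\4. Return the colorings of these blocks, on disjoint colors;
}

\begin{proposition}[essentially \cite{EL}]\label{prop:blocks}
Let $w_1\ge\dots\ge w_l$ be the weights of the colors in an optimal max-coloring of a perfect graph $G$. \algo{Blocks} runs in polynomial time and returns a coloring of weight at most $B_l\le e\cdot\OPT(G)$.
\end{proposition}
\begin{proof}
The running time follows from Theorem \ref{th:known}(i). Put $w_j=0$ for $j>l$, and take a partition of $[l]$ into intervals. For an interval $[i,j]$, the vertices with weight in $(w_{j+1},w_i]$ form a possibly empty block. They lie in the $j$ heaviest optimal colors, so the charge of this block is at most $jw_i$. These blocks partition $V$, which gives the bound $B_l$.

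Now choose $\theta$ uniformly in $[0,1)$ and cut $[l]$ at the points $y_r=e^{r+\theta}$, $r\in\mathbb{Z}$. The interval $(y_r,y_{r+1}]\cap[l]$ costs at most $e\,y_r w_{\lfloor y_r\rfloor+1}$. The expected total is at most $e\int_0^\infty w_{\lfloor y\rfloor+1}\,dy=e\sum_j w_j$.
\end{proof}

The factor $e$ is approached by harmonic weights.

\begin{lemma}\label{lem:harmonic}
For every $c<e$ there are integers $w_1\ge\dots\ge w_l>0$ such that $B_l-1\ge c\sum_j w_j$.
\end{lemma}
\begin{proof}
Fix a positive $c'$ with $c<c'<e$, and an integer $l_0\ge1$ with $c'/e+c'/l_0\le1$. For $w_j=1/j$ we prove by induction that $B_j\ge c'\ln((j+1)/l_0)$. If $j<l_0$, the right side is not positive. If $j\ge l_0$ and $1\le i\le j$, then $\ln y\le y/e$ gives
\[
c'\ln\frac{j+1}{i}\le c'\ln\frac ji+\frac{c'}{j}\le\Big(\frac{c'}{e}+\frac{c'}{l_0}\Big)\frac ji\le jw_i .
\]
Adding $c'\ln(i/l_0)\le B_{i-1}$ and minimizing over $i$ completes the induction. Since $\sum_{j\le l}1/j\le1+\ln l$, it suffices to take $l$ large and multiply the weights by $l!$.
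\end{proof}

\subsection{A matching lower bound for weakly chordal graphs}

The construction follows (\ref{eq:B}). Consider a large clique of light vertices, and let $P_i$ be the part of it that a given coloring puts in colors of weight $w_i$. Heavier vertices cannot use these colors. So we attach to the clique a hard instance with weights $w_1,\dots,w_{i-1}$, which is not adjacent to $P_i$ and has to be paid for separately.

In the intended solution, the colors on $P_i$ should instead be spread evenly over all $l$ weights. The attached instance can then reuse them for free. Proposition \ref{prop:system} will ensure that, if $\varphi$ is unsatisfiable, every coloring cuts some clique into parts that are evenly spread in all intended solutions of that clique.

Fix integers $w_1\ge\dots\ge w_l>0$. An {\em $(l,s)$-coloring} is a proper coloring whose available colors are $s$ colors of {\em type} $j$ for each $j\in[l]$, such that a vertex with a color of type $j$ has weight at most $w_j$. Its weight is at most $s\sum_jw_j$.

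\begin{lemma}\label{lem:main}
For all fixed $w_1\ge\dots\ge w_l$ and $\eps>0$, there are an integer $s\ge1$ and a polynomial algorithm that maps a 3-CNF formula $\varphi$ to a weakly chordal graph $F$, with clique number at most $ls$ and weights in $\{w_1,\dots,w_l\}$, such that:
\begin{itemize}
\item[(a)] if $\varphi$ is satisfiable, then $F$ has an $(l,s)$-coloring;
\item[(b)] otherwise, $\OPT(F)\ge s(B_l-\eps)$.
\end{itemize}
\end{lemma}
\begin{proof}
We use induction on $l$. For $l=0$ take the graph with no vertices. For $l\ge1$, let $F_0,\dots,F_{l-1}$ be the graphs obtained from $\varphi$ for the proper prefixes of the sequence, with $\eps/2$ in place of $\eps$. Replacing $F_j$ by $F_j^{(r)}$ multiplies its parameter $s$ by $r$. So we may assume that they all have the same parameter $s$.

Take an integer $m\ge\max\{2,6l^2w_1/\eps\}$, and apply Proposition \ref{prop:system} to $\varphi$ with $t=l^4m^2$ and $\delta=1/2$. Let $q=l^{|\Lambda|-1}s$. We construct $F$ with parameter $s'=mq$.

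\head{Construction.}
For each variable $u$ create a clique $Q_u$ of $lq$ vertices of weight $w_l$, indexed by the pairs $(a,c)\in[l]^\Lambda\times[s]$. For $\beta\in\Lambda$, the {\em $\beta$-type} of $(a,c)$ is $a_\beta$. Each $\beta$-type occurs $q$ times in $Q_u$. Make the cliques of variables in different layers complete to each other, and put no edges between distinct cliques of the same layer. Call this graph the {\em base}.

For a constraint $x$, the set $Q_x=\bigcup_hQ_{x_h}$ is a clique of $ls'$ vertices. For $\alpha\in\Sigma$, the {\em $\alpha$-type} of a vertex of $Q_{x_h}\subseteq Q_x$ is its $\pi_{x,h}(\alpha)$-type.

For every $x$ and every ordered partition $P=(P_1,\dots,P_l)$ of $Q_x$ into possibly empty parts, do the following. Let $r_i$ be the largest integer such that
\begin{equation}\label{eq:r}
\text{$P_i$ has at least $r_is$ vertices of $\alpha$-type $j$, for all $\alpha\in\Sigma$ and $j\in[l]$.}
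\end{equation}
In particular $r_is\le|P_i|/l$. For each $i\in[l]$ add a new copy $G_i$ of $F_{i-1}^{(r_i)}$, and make it complete to $P_{i'}$ and to $G_{i'}$ for all $i'\ne i$. There are no other edges. We call the subgraph induced by $Q_x,G_1,\dots,G_l$ the {\em test} $(x,P)$.

Since $|Q_x|$ and $|\Sigma|$ are constants, $F$ is built in polynomial time. The base is a join of disjoint unions of cliques. A test is the join, over $i$, of the disjoint unions of $P_i$ and $G_i$, and it is glued to the rest of $F$ along the clique $Q_x$. Thus $F$ is weakly chordal. The clique number of $G_i$ is at most $r_ils\le|P_i|$. So the base and all tests, and hence $F$, have clique number at most $ls'$.

\head{Satisfiable formulas.}
Let $\sigma$ be as in Proposition \ref{prop:system}(a). Give each layer its own $q$ colors of each type. Color each $Q_u$ bijectively with the colors of its layer, so that a vertex of $\sigma(u)$-type $j$ gets a color of type $j$. This is an $(l,s')$-coloring of the base.

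In a test $(x,P)$, the type of the color of each vertex of $Q_x$ is its $\sigma(x)$-type. By (\ref{eq:r}), at least $r_is$ colors of each type appear on $P_i$. By induction, these colors suffice for $G_i$, with every vertex receiving a color of a permitted type. The graph $G_i$ has no neighbor in $P_i$, and the color sets of different parts are disjoint. So the coloring extends to the test. Different tests share only vertices of the base, and (a) follows.

\head{Unsatisfiable formulas.}
Take any proper coloring of $F$. The {\em index} of a color is the least $i$ such that its weight equals $w_i$. Let $A_{u,i}$ be the set of vertices of $Q_u$ whose color has index $i$. Put $\beta$ in the list $L(u)$ if, for some $i$ and $j$, the set $A_{u,i}$ has fewer than $|A_{u,i}|/l-q/m$ vertices of $\beta$-type $j$.

We claim that $|L(u)|\le t$. Fix $i$ and $j$, and give $Q_u$ the uniform probability measure. Let $f$ be the indicator function of $A_{u,i}$, and let $g_\beta(a,c)=\mathbf{1}[a_\beta=j]-1/l$. The functions $g_\beta$ are independent with mean zero, hence orthogonal, and they have norm at most one. Bessel's inequality gives $\sum_\beta(\mathbb{E}[fg_\beta])^2\le1$. If $\beta$ enters the list because of $(i,j)$, then $\mathbb{E}[fg_\beta]<-1/(lm)$. So each of the $l^2$ pairs $(i,j)$ contributes at most $(lm)^2$ labels, as claimed.

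By Proposition \ref{prop:system}(b) there is a scattered constraint $x$. Consider the test $(x,P)$ with $P_i=\bigcup_hA_{x_h,i}$. Fix $\alpha$, $i$ and $j$. For all $h$ but at most one, $A_{x_h,i}$ has at least $|A_{x_h,i}|/l-q/m$ vertices of $\alpha$-type $j$. For the exceptional $h$ we use $|A_{x_h,i}|/l\le q$. Hence $P_i$ has at least $|P_i|/l-2q$ vertices of $\alpha$-type $j$. This holds for all $\alpha$ and $j$, and $s\le q$, so
\begin{equation}\label{eq:rbounds}
|P_i|/l-3q\;\le\;r_is\;\le\;|P_i|/l .
\end{equation}

No color meets two of the $2l$ sets $P_1,\dots,P_l,G_1,\dots,G_l$. Indeed, any two of them are complete to each other, except for $P_i$ and $G_i$. A color that meets $P_i$ has index $i$. So either $i=1$ and $G_i$ is empty, or the color has weight $w_i<w_{i-1}$, while all vertices of $G_i$ have weight at least $w_{i-1}$.

The colors that meet $P_i$ have total weight $|P_i|w_i$. By induction, those that meet $G_i$ have total weight at least $r_is(B_{i-1}-\eps/2)$. We now use (\ref{eq:rbounds}), then $B_{i-1}\le lw_1$, (\ref{eq:B}) and $\sum_i|P_i|=ls'$. The weight of the coloring is at least
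\begin{align*}
\sum_{i=1}^l\Big(|P_i|w_i+r_is\big(B_{i-1}-\tfrac\eps2\big)\Big)
&\ge\sum_{i=1}^l\frac{|P_i|}{l}\Big(lw_i+B_{i-1}-\tfrac\eps2\Big)-3q\sum_{i=1}^lB_{i-1}\\
&\ge s'\big(B_l-\tfrac\eps2\big)-3ql^2w_1\;\ge\;s'(B_l-\eps),
\end{align*}
where the last step is the choice of $m$.
\end{proof}

Apply Lemma \ref{lem:main}, with error $1$, to the weights of Lemma \ref{lem:harmonic}. The optimum is at most $s\sum_jw_j$ if $\varphi$ is satisfiable, and at least $cs\sum_jw_j$ otherwise. As $c<e$ is arbitrary, we obtain our first threshold.

\begin{theorem}\label{th:e}
For every $\eps>0$, it is NP-hard to approximate the \mvc problem within $e-\eps$ on perfect graphs. This holds even for weakly chordal graphs whose clique number and weights are bounded by a constant depending on $\eps$.
\end{theorem}

Lemma \ref{lem:main} applies to every sequence of weights, and this gives a finer statement. Let $\rho_d$ be the supremum of $B_l/\sum_jw_j$ over all nonincreasing sequences of positive integers with at most $d$ distinct values.

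\begin{corollary}
On perfect graphs with at most $d$ distinct weights, \algo{Blocks} has ratio $\rho_d$, and every smaller constant ratio is NP-hard to achieve. In particular, the threshold for two weights is $4/3$.
\end{corollary}
\begin{proof}
The first sentence follows from Proposition \ref{prop:blocks} and Lemma \ref{lem:main}. The sequence $(2,1)$ shows that $\rho_2\ge4/3$. Conversely, after scaling, let a fraction $\kappa$ of the terms equal $1$ and the others equal $y<1$. Using one or two intervals gives $B_l\le l\min\{1,\kappa+y\}$, while $\sum_jw_j=l(\kappa+y-\kappa y)$. If $\kappa+y\le1$, then $\kappa y\le(\kappa+y)/4$. Otherwise $(1-\kappa)(1-y)\le1/4$. In both cases the ratio is at most $4/3$.
\end{proof}

\section{Bounded Max-Vertex-Coloring}

In this section we show that the cardinality bound adds exactly one to the approximation threshold, both with and without weights. We begin with the upper bound. We then prove a lemma on dense subsets of a cube, and use it in the reduction.

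\subsection{Cutting the colors}

We use the ordered $b$-partitions of \cite{BKLM}.

\medskip\noindent\algo{Cut}\texttt{
\\1. Run \algo{Blocks};
\\2. Sort each color by nonincreasing weight, and cut it into
\\$~~~$ consecutive pieces of $b$ vertices, the last possibly smaller;
\\3. Return the pieces;
}

\begin{proposition}\label{prop:cut}
On perfect graphs, \algo{Cut} has ratio $e+1$ for the \bmvc problem and ratio $2$ for the \bvc problem.
\end{proposition}
\begin{proof}
The first piece of a color has the weight of that color. The weight of any other piece is at most the average weight of the $b$ vertices in the preceding piece. So Line 2 adds at most $\sum_vw(v)/b\le\OPT_b(G)$. Line 1 costs at most $e\cdot\OPT(G)\le e\cdot\OPT_b(G)$, and for unit weights it costs $\chi(G)\le\OPT_b(G)$.
\end{proof}

\subsection{Piercing dense sets}

For $S\subseteq[k]^\Sigma$ and $\alpha\in\Sigma$, let $S[\alpha]=\{a_\alpha:a\in S\}$. The $k$ hyperplanes $\{a:a_\alpha=p\}$, $p\in[k]$, can only be met by a set with $S[\alpha]=[k]$. The next lemma says that any comparable family can be met by a set that takes few values in all but boundedly many coordinates. The bound does not depend on $|\Sigma|$.

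\begin{lemma}\label{lem:pierce}
Let $0<\eta<1$ and $n=|\Sigma|\ge2$. For all sufficiently large $k$ the following holds. Given at most $k/\eta$ subsets of $[k]^\Sigma$, each of size at least $\eta k^{n-1}$, there is a set $S\subseteq[k]^\Sigma$ that meets all of them and satisfies $|S[\alpha]|\le\eta k$ for all but at most $2/\eta^2$ coordinates $\alpha$.
\end{lemma}
\begin{proof}
Let $p=\eta/(4n)$, choose an integer $M$ with $(1-p^{n-1})^M\le\eta^2/4$, and let $k>(Mn)^2/\eta$.

We first show that for each given set $J$ there are a coordinate $\alpha_J$ and $M$ points of $J$ that pairwise differ in every coordinate other than $\alpha_J$. This is the sunflower argument of \cite{ER}. Take a maximal subset of $J$ whose points pairwise differ in every coordinate. If it has at least $M$ points, we are done. Otherwise, every point of $J$ agrees somewhere with one of fewer than $M$ points. So a set $J'\subseteq J$ of at least $|J|/(Mn)$ points is constant in some coordinate $\alpha_J$. Take a maximal subset of $J'$ whose points pairwise differ in every other coordinate. If it had fewer than $M$ points, then at least $|J|/(Mn)^2>k^{n-2}$ points would be constant in two coordinates, which is impossible.

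Next, form sets $R_\alpha\subseteq[k]$, $\alpha\in\Sigma$, by including each value in each set independently with probability $p$. Call $J$ {\em caught} if one of its $M$ chosen points $a$ has $a_\alpha\in R_\alpha$ for all $\alpha\ne\alpha_J$. The $M$ events involved are independent, so $J$ is uncaught with probability at most $\eta^2/4$. Let $\xi$ be the number of uncaught sets. Then
\[
\mathbb{E}\Big[\xi+\sum_\alpha|R_\alpha|\Big]\le\frac k\eta\cdot\frac{\eta^2}{4}+npk=\frac{\eta k}2 .
\]
Fix an outcome with value at most $\eta k/2$. Let $S$ contain, for each caught set, one point witnessing that it is caught, and for each other set, one arbitrary point of it. Then
\[
|S[\alpha]|\le\eta k/2+|\{J:\alpha_J=\alpha\}| .
\]
The last term exceeds $\eta k/2$ for at most $(k/\eta)/(\eta k/2)=2/\eta^2$ coordinates.
\end{proof}

\subsection{Adding one to the gap}

We now add to many copies of a hard instance $F$ a large number of {\em bulk} vertices. If $\varphi$ is satisfiable, the bulk nearly fills all colors, and the copies of $F$ fit in the remaining space. Otherwise, a large join of copies of $F$ can only use colors that contain almost no bulk. The two parts are then paid for separately.

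\begin{lemma}\label{lem:plusone}
Fix positive integers $\omega_1,\dots,\omega_K$ with sum $\Omega$, and a number $\rho>0$. Suppose that a polynomial algorithm maps a 3-CNF formula $\varphi$ to a nonempty weighted perfect graph $F$ such that:
\begin{itemize}
\item if $\varphi$ is satisfiable, then $F$ has a proper coloring with colors $1,\dots,K$ in which all vertices of color $c$ have weight at most $\omega_c$;
\item otherwise, $\OPT(F)\ge\rho\Omega$.
\end{itemize}
Let $1/\eta\ge5$ be a fixed integer. Then a polynomial algorithm maps $\varphi$ to a weighted perfect graph $G$ and integers $b,T\ge1$ such that:
\begin{itemize}
\item[(a)] if $\varphi$ is satisfiable, then $\OPT_b(G)\le T$;
\item[(b)] otherwise, $\OPT_b(G)\ge(1-4\eta)(\rho+1)T$.
\end{itemize}
Every weight in $G$ is a weight of $F$ or some $\omega_c$, and $b$ is a constant multiple of $|V(F)|$.
\end{lemma}
\begin{proof}
Let $t=2K/\eta^2$ and $m=(t+1)/\eta^2$. Apply Proposition \ref{prop:system} to $\varphi$ with $m$ layers, lists of size one, and $\delta=1/m$. Put $n=|\Sigma|$, and let $k$ be a multiple of $1/\eta$ that is large enough for Lemma \ref{lem:pierce}. Define
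\[
\tau=\sum_{h=1}^m2^{KD_hk^n},\qquad N=\frac{\tau|V(F)|}{\eta},\qquad b_0=Nk^{n-1},
\]
and set $b=(1+\eta)b_0$ and $T=|X|k\Omega$. The numbers $m,n,k,\tau$ are constants.

\head{Construction.}
For $x\in X$ and $c\in[K]$ create a {\em group} $I_{x,c}$ of $kb_0$ bulk vertices of weight $\omega_c$. It consists of $N$ vertices {\em over} each point $a\in[k]^\Sigma$.

Let $u\in U_h$, and let $S=(S_{x,c})_{x\in X_u,\,c\in[K]}$ be a family of subsets of $[k]^\Sigma$. Call $S$ {\em valid at $u$} if
\begin{equation}\label{eq:valid}
\sum_{x\in X_u}|S_{x,c}[\alpha_x]|\le2\eta D_hk
\end{equation}
for every $c$ and every choice of labels $\alpha_x\in\Sigma$, $x\in X_u$, for which all the labels $\pi_{x,h}(\alpha_x)$ are equal. For each valid $S$ create a {\em gadget} $F_{u,S}$ at $u$. It is a copy of $F^{(r_h)}$, where $r_h=(1-2\eta)D_hk$. The other edges of $G$ are as follows.
\begin{itemize}
\item[(E1)] Two bulk vertices are adjacent if and only if they lie in different groups.
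\item[(E2)] Vertices of two different gadgets are adjacent if and only if the gadgets are at different variables of the same layer.
\item[(E3)] A vertex of $F_{u,S}$ is adjacent to a vertex of $I_{x,c}$ over $a$, except when $x\in X_u$ and $a\notin S_{x,c}$.
\end{itemize}
The variables of any one constraint carry at most $\tau$ gadgets in total, and $G$ is built in polynomial time.

\head{The graph is perfect.}
The gadgets are perfect, and $G$ is obtained by substituting them into the graph $G_0$ in which each gadget is a single vertex. By Theorem \ref{th:known}(ii), it suffices to show that the complement $\overline{G_0}$ is perfect.

In $\overline{G_0}$, the gadget vertices induce a join, over the layers, of disjoint unions of cliques. This graph is perfect. For each $x$, the gadget vertices at $x_1,\dots,x_m$ form a clique $Z_x$. Each group $I_{x,c}$ is also a clique, and all its outside neighbors lie in $Z_x$. The graph induced by $I_{x,c}\cup Z_x$ is the complement of a bipartite graph, so it is perfect. Hence $\overline{G_0}$ is obtained from perfect graphs by gluing along the cliques $Z_x$.

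\head{Satisfiable formulas.}
Let $\sigma$ be as in Proposition \ref{prop:system}(a). We use the colors $(x,c,p)\in X\times[K]\times[k]$. Color $(x,c,p)$ first receives the $b_0$ vertices of $I_{x,c}$ over the points $a$ with $a_{\sigma(x)}=p$.

Consider a gadget $F_{u,S}$ with $u\in U_h$. Call $(x,c,p)$ {\em free} for it if $x\in X_u$ and $p\notin S_{x,c}[\sigma(x)]$. By (E3), the gadget has no neighbor among the bulk vertices of a free color. We may take $\alpha_x=\sigma(x)$ in (\ref{eq:valid}), so for each $c$ at least $r_h$ colors $(x,c,p)$ are free. Color each of the $r_h$ copies of $F$ as in the hypothesis, and put their $c$-th color classes into distinct free colors with middle entry $c$.

Two gadgets that use the same color $(x,c,p)$ are both at variables of $x$. These variables are equal or lie in different layers, so by (E2) the coloring is proper. Color $(x,c,p)$ has weight $\omega_c$, and it has at most $b_0+\tau|V(F)|\le b$ vertices. The total weight is $T$.

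\head{Unsatisfiable formulas.}
Take any proper coloring of $G$ with at most $b$ vertices in each color. By (E1), the bulk vertices of a color lie in one group. Call a color {\em big} if it has at least $\eta b_0$ bulk vertices. A group $I_{x,c}$ meets at most $k/\eta$ big colors, and each of them has vertices over at least $\eta k^{n-1}$ distinct points. Apply Lemma \ref{lem:pierce} to these sets of points. We obtain a set $S_{x,c}$ such that each big color meeting $I_{x,c}$ has a vertex over a point of $S_{x,c}$. Moreover, the list
\[
L(x)=\{\alpha\in\Sigma:\ |S_{x,c}[\alpha]|>\eta k\text{ for some }c\}
\]
has size at most $2K/\eta^2=t$.

We show that these sets form a valid family at most variables of some layer. For $u\in U_h$, let
\[
\mu(u)=\max_{\beta\in\Lambda}\big|\{x\in X_u:\beta\in\pi_{x,h}(L(x))\}\big| ,
\]
and let $\beta(u)$ attain the maximum. Then $\sum_u\mu(u)$ counts the pairs $(x,h)$ with $\beta(x_h)\in\pi_{x,h}(L(x))$. Apply Proposition \ref{prop:system}(b) to the lists $\{\beta(u)\}$. A scattered constraint lies in at most $t$ of these pairs, since each $\alpha\in L(x)$ accounts for at most one $h$. There are at most $|X|/m$ other constraints, and each lies in at most $m$ pairs. Thus $\sum_u\mu(u)\le(t+1)|X|$, and some layer $h$ satisfies
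\[
\sum_{u\in U_h}\mu(u)\le\frac{(t+1)|X|}{m}=\eta^2D_h|U_h| .
\]
Hence the set $U'=\{u\in U_h:\mu(u)\le\eta D_h\}$ has size at least $(1-\eta)|U_h|$.

For $u\in U'$, the family $S(u)=(S_{x,c})_{x\in X_u,\,c\in[K]}$ is valid at $u$. Indeed, if the labels $\pi_{x,h}(\alpha_x)$ are all equal, then $\alpha_x\in L(x)$ for at most $\eta D_h$ constraints $x\in X_u$. Each of these contributes at most $k$ to (\ref{eq:valid}), and each other constraint contributes at most $\eta k$.

Let $H$ be the subgraph induced by the gadgets $F_{u,S(u)}$, $u\in U'$. By (E2), it is the join of $|U'|r_h\ge(1-3\eta)|X|k$ copies of $F$. Therefore
\begin{equation}\label{eq:H}
\sum_{C\text{ meets }H}w(C)\ge\OPT(H)\ge(1-3\eta)\rho T .
\end{equation}
By (E3), a vertex of $I_{x,c}$ over a point of $S_{x,c}$ is adjacent to all of $H$. So no big color meets $H$.

Finally, let $z(C)$ be the sum of the weights of the bulk vertices in color $C$. Then $\sum_Cz(C)=b_0T$. Every color satisfies $z(C)/b\le w(C)$. A color that meets $H$ is not big, so it satisfies $z(C)/b\le\eta\,w(C)$. Together with (\ref{eq:H}), this gives
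\begin{align*}
\sum_Cw(C)&\ge\sum_C\frac{z(C)}b+(1-\eta)\sum_{C\text{ meets }H}w(C)\\
&\ge\frac{T}{1+\eta}+(1-\eta)(1-3\eta)\rho T\;\ge\;(1-4\eta)(\rho+1)T .
\end{align*}
This proves (b).
\end{proof}

We can now match both ratios of Proposition \ref{prop:cut}.

\begin{theorem}\label{th:bounded}
For every $\eps>0$, it is NP-hard on perfect graphs\\
(i) to approximate the \bmvc problem within $e+1-\eps$;\\
(ii) to approximate the \bvc problem within $2-\eps$, even if $b$ is a constant depending only on $\eps$.
\end{theorem}
\begin{proof}
For (i), take the weights of Lemma \ref{lem:harmonic} with $c=e-\eps/2$, and the graph $F$ of Lemma \ref{lem:main} with error $1$. The hypothesis of Lemma \ref{lem:plusone} holds with $\rho=e-\eps/2$ and $K=ls$, where the sequence $\omega$ repeats each $w_j$ exactly $s$ times. Choose $\eta$ with $(1-4\eta)(\rho+1)>e+1-\eps$.

For (ii), let $F$ be a single vertex of weight one, whatever $\varphi$ is. The hypothesis holds with $K=\omega_1=\rho=1$. Then $G$ has unit weights, $b$ is a constant, and the gap is $2(1-4\eta)$.
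\end{proof}

A bounded coloring is a packing of items of size $1/b$ into unit bins with no conflict inside a bin. Replacing $G$ by $G^{(r)}$ keeps the graph perfect and multiplies the optimum by $r$. So Theorem \ref{th:bounded}(ii) also excludes asymptotic guarantees, and it raises the lower bound of $3/2$ in \cite{DS}.

\begin{corollary}
Unless P=NP, bin packing with a perfect conflict graph has no polynomial algorithm with asymptotic ratio below $2$, even if all items have the same size.
\end{corollary}

\begin{thebibliography}{99}\small

\bibitem{AKKLR} L. Addario-Berry, W. S. Kennedy, A. D. King, Z. Li and B. Reed. Finding a maximum-weight induced $k$-partite subgraph of an $i$-triangulated graph. {\em Discrete Appl. Math.} 158, 2010.

\bibitem{ANP} J. Ara\'ujo, N. Nisse and S. P\'erennes. Weighted coloring in trees. {\em SIAM J. Discrete Math.} 28, 2014.

\bibitem{ALMSS} S. Arora, C. Lund, R. Motwani, M. Sudan and M. Szegedy. Proof verification and the hardness of approximation problems. {\em J. ACM} 45, 1998.

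\bibitem{AS} S. Arora and S. Safra. Probabilistic checking of proofs: a new characterization of NP. {\em J. ACM} 45, 1998.

\bibitem{BC} B. S. Baker and E. G. Coffman. Mutual exclusion scheduling. {\em Theoret. Comput. Sci.} 162, 1996.

\bibitem{BKLM} E. Bampis, A. Kononov, G. Lucarelli and I. Milis. Bounded max-colorings of graphs. arXiv:0904.1705, 2009; also in {\em ISAAC}, 2010.

\bibitem{BGS} M. Bellare, O. Goldreich and M. Sudan. Free bits, PCPs, and nonapproximability: towards tight results. {\em SIAM J. Comput.} 27, 1998.

\bibitem{BJ} H. L. Bodlaender and K. Jansen. Restrictions of graph partition problems. Part I. {\em Theoret. Comput. Sci.} 148, 1995.

\bibitem{CKNY} M. Chrobak, C. Kenyon, J. Noga and N. E. Young. Incremental medians via online bidding. {\em Algorithmica} 50, 2008.

\bibitem{DWMP} M. Demange, D. de Werra, J. Monnot and V. Th. Paschos. Time slot scheduling of compatible jobs. {\em J. Scheduling} 10, 2007.

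\bibitem{WDEMP} D. de Werra, M. Demange, B. Escoffier, J. Monnot and V. Th. Paschos. Weighted coloring on planar, bipartite and split graphs: complexity and approximation. {\em Discrete Appl. Math.} 157, 2009.

\bibitem{DS} I. Doron-Arad and H. Shachnai. Approximating bin packing with conflict graphs via maximization techniques. arXiv:2302.10613, 2023.

\bibitem{EL} L. Epstein and A. Levin. On the max coloring problem. In {\em WAOA}, 2007; {\em Theoret. Comput. Sci.} 462, 2012.

\bibitem{ER} P. Erd\H{o}s and R. Rado. Intersection theorems for systems of sets. {\em J. London Math. Soc.} 35, 1960.

\bibitem{Feige} U. Feige. A threshold of $\ln n$ for approximating set cover. {\em J. ACM} 45, 1998.

\bibitem{GLS} M. Gr\"otschel, L. Lov\'asz and A. Schrijver. {\em Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem{Hastad} J. H{\aa}stad. Some optimal inapproximability results. {\em J. ACM} 48, 2001.

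\bibitem{Hayward} R. B. Hayward. Weakly triangulated graphs. {\em J. Combin. Theory Ser. B} 39, 1985.

\bibitem{Jansen} K. Jansen. The mutual exclusion scheduling problem for permutation and comparability graphs. {\em Inform. and Comput.} 180, 2003.

\bibitem{JO} K. Jansen and S. \"Ohring. Approximation algorithms for time constrained scheduling. {\em Inform. and Comput.} 132, 1997.

\bibitem{Lovasz} L. Lov\'asz. Normal hypergraphs and the perfect graph conjecture. {\em Discrete Math.} 2, 1972.

\bibitem{Nonner} T. Nonner. Clique clustering yields a PTAS for max-coloring interval graphs. In {\em ICALP}, 2011.

\bibitem{PR} S. V. Pemmaraju and R. Raman. Approximation algorithms for the max-coloring problem. In {\em ICALP}, 2005.

\bibitem{PRV} S. V. Pemmaraju, R. Raman and K. Varadarajan. Buffer minimization using max-coloring. In {\em SODA}, 2004.

\bibitem{Raz} R. Raz. A parallel repetition theorem. {\em SIAM J. Comput.} 27, 1998.

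\end{thebibliography}

\end{document}
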